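\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,amsfonts}
\begin{document}
\title{Memory in the Pair Contact Process with Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Stability of directed percolation and the origin of the crossover exponents}
\institute{}
\abstract{The main evidence that the one dimensional pair contact process
with diffusion (PCPD) lies outside the directed percolation (DP) class is
its sensitivity to a bias and its singular crossover scaling. We derive
both from the DP exponents. For a two-species version of the PCPD we prove
matching upper and lower bounds on the response of the critical DP to the
memory carried by solitary particles. Without bias the response scales as
$t^{-\theta}$, with $\theta=\frac12+\delta-1/z=0.02685$, so the memory is
irrelevant by a very small margin. With bias it provably diverges. The
usual scaling hypothesis then gives the crossover exponents $0.604$,
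$0.593$ and $1.207$, which agree with the values measured for the PCPD.
We do not prove that the original PCPD lies in the basin of the DP fixed
point.}
\maketitle

\section{\label{Sec:intro}Introduction}
A system with absorbing states may pass from a phase in which all activity
dies out to one in which it lasts forever. Most such transitions belong to
the directed percolation (DP) class~\cite{H2000}. They are described by
two order parameters: the density $\rho(t)$ reached from a fully active
state, and the survival probability $P(t)$ of a single seed. At the DP
critical point these and the cluster width $W_t$ behave as
\begin{equation}
\rho(t)\sim P(t)\sim t^{-\delta},\qquad W_t\sim t^{1/z}.
\label{Eq:DP}
\end{equation}
At a distance $\Delta$ from that point the relaxation time is of order
$|\Delta|^{-\nu_\|}$. In one dimension~\cite{J1999},
\begin{equation}
\delta=0.159464,\quad z=1.580745,\quad \nu_\|=1.733847 .
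\label{Eq:values}
\end{equation}
These symbols always denote the DP exponents below.

The best known candidate for an exception is the one dimensional pair
contact process with diffusion (PCPD)~\cite{CHS2001,HH2004}. Park and
Park~\cite{PP2008} gave two reasons for placing it in a new class. A bias
in the diffusion changes its critical behavior, and single-particle
reactions at a small rate $w$ shift its critical point by a singular
amount $w^{1/\phi}$. Both observations were numerical. To our knowledge
$\phi$ has not been derived.

Here we compute the scaling dimension, at the DP fixed point, of the memory
which solitary particles carry. Without bias the memory is irrelevant if
\begin{equation}
\theta\equiv\frac12+\delta-\frac1z>0 .
\label{Eq:theta}
\end{equation}
The values \eqref{Eq:values} give $\theta=0.02685$. With bias the memory is
relevant. Although irrelevant, the unbiased memory makes the phase
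boundary singular, with
\begin{equation}
\frac1\phi=\frac1{\nu_\|}+\theta=0.604 ,
\label{Eq:main}
\end{equation}
to be compared with the measured $0.58(3)$~\cite{PP2006}. Thus the two
observations of Ref.~\cite{PP2008} are what one should see if the PCPD
belongs to the DP class.

Section~\ref{Sec:DP} collects the properties of the DP that we need.
Section~\ref{Sec:PCPD} reviews the debate and defines a two-species model.
In Sects.~\ref{Sec:unbiased} and \ref{Sec:biased} we prove bounds on the
memory in this model. Sections~\ref{Sec:cross} and \ref{Sec:slow} are
scaling derivations. They rest on a standard renormalization group (RG)
hypothesis, stated there, and are not mathematical proofs. We conclude in
Sect.~\ref{Sec:con}.

\section{\label{Sec:DP}Directed percolation at criticality}
Consider the sites $(x,t)$ with $x+t$ even and $t\ge0$. The bonds
$(x,t)\to(x\pm1,t+1)$ are open independently, with the critical
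probability. $P(n)$ is the probability that an open path of $n$ steps
starts at a given site. We write $c$ and $C$ for positive constants
independent of $n$, and $f\asymp g$ for $cg\le f\le Cg$. Roundings to
integers are suppressed.

Let $V(l,n)$ and $H(l,n)$ be the probabilities that a box of width $l$ and
height $n$ contains an open path from bottom to top and from left to
right, respectively. Duminil-Copin, Tassion and Teixeira~\cite{DTT2018}
proved that there is a sequence $W_n$ such that
\begin{equation}
\begin{aligned}
c&\le H(3W_n,n)\le H(W_n,3n)\le1-c,\\
c&\le V(W_n,3n)\le V(3W_n,n)\le1-c .
\end{aligned}
\label{Eq:box}
\end{equation}
They also proved that, for some $\varepsilon>0$,
\begin{equation}
P(n)\ge cn^{-1/5},\qquad cn^{2/5}\le W_n\le Cn^{1-\varepsilon}.
\label{Eq:apriori}
\end{equation}
We use two more standard facts. Increasing events are positively
correlated, and so are decreasing events (the FKG inequality). Two directed
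paths on this lattice cannot exchange their order without sharing a site.

Fix a large $n$ and put $W=W_n$. Define a target and a box,
\[
I=[-3W,3W]\times\{3n\},\quad R=[-5W,5W]\times[n,3n].
\]
The rows $3n/2<s\le2n$ will be called the \emph{window}. We write $u\to I$
if an open path leads from $u$ to $I$.

\begin{lemma}\label{Lem}
Let $s$ be a row of the window.

(a) If $|x|\le W$, then with probability at least $cP(n)$ an open path
inside the strip $[-3W,3W]$ leads from $(x,s)$ to $I$.

(b) $\sum_x\Pr[(x,s)\to I]\le CWP(n)$.

(c) Let $\mathcal B$ be the event that $[-6W,6W]\times[0,n]$ is not crossed
vertically and that neither $[5W,6W]\times[0,3n]$ nor its mirror image is
crossed horizontally. Then $\Pr[\mathcal B]\ge c$, and on $\mathcal B$ no
open path leads from row $0$ to $R$.
\end{lemma}

\begin{proof}
We first show that $P(3n)\ge cP(n)$. Require an open path $\gamma$ from the
origin to row $n$, vertical crossings of $[W/2,3W/2]\times[0,3n]$ and of
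its mirror image, and a left-right crossing of $[-3W/2,3W/2]\times[0,n]$.
By Eq.~\eqref{Eq:box} and FKG this has probability at least $cP(n)$. If
$\gamma$ meets a vertical crossing, the origin is connected to row $3n$.
Otherwise $\gamma$ stays between the two. The horizontal crossing then
meets $\gamma$ and later the right vertical crossing, with the same result.

(a) Require that $(x,s)$ be connected to row $3n$, and that
$[2W,3W]\times[s,3n]$ and its mirror image be crossed vertically. This has
probability at least $cP(3n)$. Follow the path from $(x,s)$, and switch to
a vertical crossing as soon as one is met. The resulting path stays in the
strip and ends in $I$.

(b) Each term is at most $P(n)$, since $3n-s\ge n$. This settles
$|x|\le5W$. For $x>5W$ the path must first reach $x-2W$. That event,
together with a vertical crossing of $[x-2W,x-W]\times[s,s+3n]$, implies
survival for $3n$ steps. By FKG its probability is at most $CP(n)$. The
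path must then cross $\lfloor x/W-5\rfloor$ strips of width $W$, each with
probability at most $1-c$. These events use disjoint sets of bonds, and the
sum over $x$ is geometric. The case $x<-5W$ is symmetric.

(c) A vertical crossing of $[-6W,6W]\times[0,n]$ either stays in a strip
$[jW,(j+3)W]$ or crosses a strip $[jW,(j+1)W]$ horizontally. Hence
$\mathcal B$ contains the intersection of a bounded number of decreasing
events, each of probability at least $c$, and FKG applies. A path from row
$0$ to $R$ either stays in $[-6W,6W]$ up to row $n$ or crosses one of the
two side boxes. Both are excluded on $\mathcal B$.
\qed
\end{proof}

\section{\label{Sec:PCPD}Pair contact process with diffusion}
In the PCPD, hard core particles hop on a lattice and react only in pairs,
by $2A\to3A$ and $2A\to\emptyset$. Estimates of its decay exponent have
fallen from about $0.28$ to $0.165(10)$~\cite{SB2012} and
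$0.173(3)$~\cite{P2014}. The first of these was read as the DP value and
the second as a new one. The perturbative field theory
fails~\cite{JvWDT2004}, and a nonperturbative treatment leaves both
possibilities open~\cite{GCDD2014}.

Hinrichsen~\cite{H2006} argued for the DP scenario on the ground that
$z<2$, so that solitary particles look frozen on the scale of the clusters.
This does not decide the matter. As we shall see, the number of their
collisions in a correlation volume diverges precisely because $z<2$. On the
other side are the effect of a bias~\cite{PP2005,PP2008} and the singular
phase boundaries found for several
perturbations~\cite{PP2006,PP2009,P2017}. In contrast, the DP model
\texttt{tp12} ($3A\to4A$, $2A\to\emptyset$) has a linear phase
boundary~\cite{PP2007}.

The closest earlier work is that of Noh and Park~\cite{NP2004}. They
identified the feedback from solitary particles as a long term memory,
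introduced a parameter $r$ to tune it, and found the DP behavior at $r=0$.
They measured a lifetime distribution $\tau^{-2.25(5)}$ and compared the
problem with the L\'evy flight DP, but left its relevance undecided. Memory
with a prescribed power law was studied in Refs.~\cite{GCR1997,JD2006}. Our
question is of the type first asked by Harris for
disorder~\cite{Harris1974}, with the difference that the perturbation is
generated by the system itself.

Following Refs.~\cite{H2001,NP2004,DLT2020}, we treat pairs and solitary
particles as two species, called \emph{activity} and \emph{walkers}. Each
site of the lattice of Sect.~\ref{Sec:DP} carries an independent arrow,
which points along its right bond with probability $(1+v)/2$ and along its
left bond otherwise. Here $0\le v<1$ is the bias. A new row is generated as
follows.
\begin{enumerate}
\item A site is active if an open bond joins it to an active site of the
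previous row.
\item Each walker follows its arrow. Two walkers arriving at one site
annihilate, and with probability $r$ they make that site active. We call
this a \emph{nucleation}.
\item At every active site any walker is removed, and a new one of age zero
is placed there with probability $\frac12$.
\end{enumerate}
Row $0$ is fully active, and rule 3 applies to it. At $r=0$ the activity is
exactly the critical bond DP.

One elementary fact about the arrows is needed. Let $\kappa_m$ be the
probability that an arrow path of $m$ steps ends at a given site $u$. Let
$q_m$ be the probability that two such paths end at $u$, one through each
of its two predecessors. Each merger of paths reduces their number by one,
so $q_m=\kappa_{m-1}-\kappa_m$. Since paths keep their order, $\kappa_m$ is
also the probability that two paths from neighboring sites have not merged
after $m$ steps. Half their distance starts at $1$ and changes by $\pm1$
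with probability $(1-v^2)/4$ each. If $S_m$ is the sum of $m$ such
increments, the hitting time theorem~\cite{HK2008} gives
$q_m=\Pr[S_m=-1]/m$. By the local central limit theorem,
\begin{equation}
q_m\asymp m^{-3/2},\qquad \kappa_m\asymp m^{-1/2}.
\label{Eq:q}
\end{equation}

\section{\label{Sec:memory}How to weigh the memory}
Young walkers act locally and can be expected only to move the critical
point. The memory at time scale $n$ is carried by walkers old enough to
leave a correlation box of size $W\times n$. The age required is of order
\begin{equation}
a=\begin{cases} n/2 & \text{if } v=0,\\ 3W/v & \text{if } v>0 .\end{cases}
\label{Eq:a}
\end{equation}
For fixed $v$ and large $n$, Eq.~\eqref{Eq:apriori} gives $a\le n/2$.

To isolate this memory, we allow nucleation only in the window, and only
when both walkers have age at least $a$. Let $Q_n(r)$ be the probability
that $I$ contains an active site. By Eq.~\eqref{Eq:box} and
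Lemma~\ref{Lem}(c), $c\le Q_n(0)\le1-c$. Hence $Q_n$ is a dimensionless
quantity, and its response to $r$ measures the coupling at scale $n$.

\begin{theorem}\label{Thm}
Fix $0\le v<1$ and let
\begin{equation}
g_n=n\,W_n\,P(n)\,a^{-3/2}.
\label{Eq:g}
\end{equation}
The following hold for all large $n$.

(i) $0\le Q_n(r)-Q_n(0)\le Crg_n$ for every $r\in[0,1]$.

(ii) $Q_n'(0)\ge cg_n$. For $v=0$ we assume here that
$W_n^2/(n\ln n)\to\infty$, which holds if $z<2$.

(iii) Replace nucleation by any translation invariant rule, depending only
on the history up to the current row, by which a walker of age at least $a$
may switch the activity of its site in the window on or off, and is removed
on doing so. Then $Q_n$ differs from $Q_n(0)$ by at most $Cg_n$.
\end{theorem}

Parts (i) and (ii) give $Q_n'(0)\asymp g_n$. Part (iii) shows that no other
such action of old walkers, for instance at the edge of a cluster, can have
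a larger scaling dimension.

\subsection{\label{Sec:unbiased}Upper bounds and unbiased diffusion}
We begin with (i) and (iii), for any $v$. Run the perturbed process and the
pure DP with the same bonds. Suppose their activities differ at a site
which was not switched. Then they also differ at a predecessor joined to it
by an open bond. Hence every difference in $I$ is joined by an open path to
a switched site.

Let $f_s$ be the probability that a given site of row $s$ is switched. This
event is independent of the bonds above row $s$. By Lemma~\ref{Lem}(b), the
change of $Q_n$ is at most
\begin{equation}
\sum_sf_s\sum_x\Pr[(x,s)\to I]\le CWP(n)\sum_sf_s .
\label{Eq:union}
\end{equation}
A nucleation at $u$ needs two arrow paths of $a$ steps which first meet at
$u$. Thus $f_s\le rq_a$, whatever happened earlier. Summing over the window
and using Eq.~\eqref{Eq:q} gives the upper bound in (i). The lower bound
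holds because nucleation only adds activity.

For (iii), cut the window into at most $Cn/a$ periods of $a/2$ rows. A
walker which switches a site during a period has age at least $a/2$ when
the period begins. The density of such walkers is at most $\kappa_{a/2}$,
and each acts at most once. By translation invariance, the sum of $f_s$
over the period is at most $\kappa_{a/2}$. Hence
$\sum_sf_s\le Cna^{-3/2}$, and Eq.~\eqref{Eq:union} proves (iii).

We turn to (ii). Only finitely many sites can influence $I$, so $Q_n$ is a
polynomial in $r$. Its linear term comes from single nucleations:
\begin{equation}
Q_n'(0)=\sum_{u}\Pr[\mathcal C_u,\ u\to I,\ I\text{ inactive}].
\label{Eq:russo}
\end{equation}
The sum runs over the window, the probabilities refer to $r=0$, and
$\mathcal C_u$ is the event that two walkers of age at least $a$ collide at
$u$. We keep the sites $u=(x,s)$ with $|x|\le W$. There are at least $cnW$
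of them, so it suffices to bound each term below by $ca^{-3/2}P(n)$.

Let $v=0$. We require three events:
\begin{enumerate}
\item the barrier $\mathcal B$ of Lemma~\ref{Lem}(c);
\item the path from $u$ to $I$ of Lemma~\ref{Lem}(a);
\item two arrow paths from row $0$ which first meet at $u$, while every
arrow path of at most $a$ steps ending at $u$ starts in $R$.
\end{enumerate}
The first two use disjoint sets of bonds and the third uses only arrows, so
they are independent.

To estimate the third, note that the mean number of arrow paths of $j$
steps which end at $u$ with a given displacement equals the probability of
that displacement for a single walk. By Hoeffding's inequality, a
displacement larger than $4W$ occurs for some $j\le a$ with probability at
most $n\exp(-16W^2/n)$. By assumption this is $o(n^{-3/2})$. The third
event therefore has probability at least
$q_s-o(n^{-3/2})\ge ca^{-3/2}$.

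On these events $R$ is inactive. In particular $I$ is inactive, and any
walker arriving at $u$ is older than $a$. It remains to show that two
walkers do arrive. Fix the bonds and the arrows. Annihilation is addition
modulo 2. The occupation of a predecessor $y$ of $u$ is thus the parity of
the number of walkers placed at those active sites whose arrow path reaches
$y$ without visiting another active site. This set of sites is nonempty,
because an arrow path to $y$ contains an active site, here in row $0$. The
sets for the two predecessors are disjoint. Hence both are occupied with
probability exactly $\frac14$. Multiplying the four probabilities proves
(ii) for $v=0$.

With the power laws \eqref{Eq:DP}, the theorem gives
\begin{equation}
Q_n'(0)\asymp\frac{W_nP(n)}{\sqrt n}\sim n^{-\theta}\qquad(v=0),
\label{Eq:unbiased}
\end{equation}
with $\theta$ as in Eq.~\eqref{Eq:theta}. The meaning is simple. A
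correlation box contains about $n^{1/z-1/2}=n^{0.1326}$ collisions of old
walkers. Each starts a cluster as large as the box with probability of
order $n^{-\delta}=n^{-0.1595}$. The second factor narrowly wins.

The same proof covers a lone walker of age at least $a$ which activates its
site with probability $w$ per step. One replaces $r$ by $w$, $q_m$ by
$\kappa_m$, and $\frac14$ by $\frac12$. For $v=0$ the linear response is
then of order
\begin{equation}
w\sqrt n\,W_nP(n)\sim w\,n^{1-\theta}.
\label{Eq:single}
\end{equation}

\subsection{\label{Sec:biased}Effect of a bias}
With $v>0$, an active cluster sends a steady stream of walkers into the
void on its right. We prove (ii) by building this situation. Put $m=10W/v$,
which is less than $n$ for large $n$.

Keep the first two events of Sect.~\ref{Sec:unbiased}, and add a vertical
crossing $\Gamma$ of $[-8W,-7W]\times[0,3n]$. It has probability at least
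$c$ and uses different bonds. All its sites are active, since it starts in
row $0$.

Replace the third event by the following one. Two arrow paths of $m$ steps
first meet at $u$, and every arrow path of $j\le m$ steps ending at $u$ has
displacement within $W$ of $vj$. By Hoeffding's inequality and
$W\to\infty$, its probability is at least
\[
q_m-2m\,e^{-W^2/(2m)}=q_m-2m\,e^{-vW/20}\ge ca^{-3/2}.
\]

On this event, arrow paths of at most $a=3W/v$ steps ending at $u$ start in
$[-5W,2W]$, and hence in $R$. Any walker arriving at $u$ is therefore older
than $a$. The two paths of $m$ steps start at or to the left of $-8W$ and
end to the right of $\Gamma$. Each of them thus contains a site of
$\Gamma$, which is active. The parity argument again gives the factor
$\frac14$. This completes the proof of Theorem~\ref{Thm}.

For the biased model we obtain
\begin{equation}
Q_n'(0)\asymp\frac{nP(n)}{\sqrt{W_n}}\ge c\,n^{3/10}\qquad(v>0).
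\label{Eq:biased}
\end{equation}
The inequality follows from Eq.~\eqref{Eq:apriori} and needs no assumption
on the exponents. With the values \eqref{Eq:values}, the growth exponent is
$1-\delta-1/(2z)=0.524$.

The memory is therefore strongly relevant in the presence of a bias, which
accounts for the change of critical behavior found in Ref.~\cite{PP2005}.
However, Eqs.~\eqref{Eq:unbiased} and \eqref{Eq:biased} concern the same DP
activity. Sensitivity to a bias does not show that the walkers are relevant
without it, because the bias changes their scaling dimension.

\subsection{\label{Sec:cross}What the phase boundary measures}
From here on we use the linearized RG in the following form.
\begin{quote}
(S) A perturbation which acts over times of order $t$, and changes $Q_t$ by
a small amount $g$, is equivalent on much longer scales to a shift of
$\Delta$ proportional to $g\,t^{-1/\nu_\|}$. To first order, the shifts from
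different scales add.
\end{quote}
The factor $t^{-1/\nu_\|}$ is the change of $\Delta$ which alters $Q_t$ by
order one. Under (S), Eq.~\eqref{Eq:unbiased} says that the memory coupling
flows as $g(t)\simeq g_0t^{-\theta}$, so that the DP fixed point is linearly
stable. We now suppose that the critical PCPD flows to this fixed point and
work out the consequences.

\emph{Perturbations which end the memory.} The reaction $A\to\emptyset$ at
rate $w$ removes walkers after a time of order $1/w$. So does $A\to2A$,
because it can be followed by $2A\to\emptyset$. Freezing the walkers at rate
$w$, as in Ref.~\cite{P2017}, stops their collisions after the same time.
In each case the coupling becomes
\[
g(t)=g_0\,t^{-\theta}F(wt),
\]
where $F(y)=1+O(y)$ for small $y$ and $F(\infty)=0$. Nucleation by
$A\to2A$ fits this form too, since Eq.~\eqref{Eq:single} equals
$t^{-\theta}wt$. Put $\psi=1/\nu_\|+\theta$. By (S) the critical point moves
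by
\begin{equation}
\begin{aligned}
\Delta_c(w)&\propto\int_1^\infty\frac{dt}{t}\,t^{-\psi}\,[1-F(wt)]\\
&=w^{\psi}\int_0^\infty\frac{dy}{y}\,y^{-\psi}\,[1-F(y)]+O(w).
\end{aligned}
\label{Eq:shift}
\end{equation}
The last integral converges because $0<\psi<1$. The local effect of the
perturbation adds another term of order $w$. Barring an accidental zero of
the integral, $1/\phi=\psi$, which is Eq.~\eqref{Eq:main}.

Here the critical behavior is DP both at $w=0$ and at $w>0$, and the walker
density vanishes at criticality in both cases. The phase boundary is
nevertheless singular. The factor $w^{1/\nu_\|}$ was found in
Ref.~\cite{PP2007} for the removal of a frozen background of finite density.
It was expected to be absent when that density vanishes~\cite{PP2008}.
Equation~\eqref{Eq:shift} shows that the vanishing density costs only a
factor $w^\theta$.

\emph{Pair binding.} In the parity conserving version PCPD2 ($2A\to4A$,
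$2A\to\emptyset$), Ref.~\cite{PP2009} gives successive particles opposite
biases $\pm w$. The drift overcomes diffusion when $|w|t\sim\sqrt t$, after
which the walkers bind and annihilate. Reversing the sign of $w$ only
relabels the particles, so the argument of $F$ is $w^2t$.
Equation~\eqref{Eq:shift} then gives $1/\phi=2\psi$.

\emph{Parity conserving branching.} If $A\to3A$ is added to the PCPD2, a
lone walker can nucleate activity but cannot disappear. The coupling
\eqref{Eq:single} is not cut off, and it reaches order one at
$t\sim w^{-1/(1-\theta)}$. The shift is of order $t^{-1/\nu_\|}$ at that
time, so
\begin{equation}
\frac1\phi=\psi'\equiv\frac1{\nu_\|(1-\theta)}=0.5927 .
\label{Eq:psiprime}
\end{equation}

\begin{table}[t]
\caption{\label{Tab}Crossover exponents $1/\phi$. The predictions contain
only the DP exponents \eqref{Eq:values}.}
\begin{tabular}{llll}
\hline
Model & Perturbation & Predicted & Measured\\
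\hline
PCPD & $A\to\emptyset,\,2A$ & $\psi=0.604$ & $0.58(3)$ \cite{PP2006}\\
PCPD & freezing & $\psi=0.604$ & $0.62(2)$ \cite{P2017}\\
PCPD2 & pair binding & $2\psi=1.207$ & $1.23(10)$ \cite{PP2009}\\
PCPD2 & $A\to3A$ & $\psi'=0.593$ & $0.57(3)$ \cite{PP2009}\\
\hline
\end{tabular}
\end{table}

Table~\ref{Tab} compares these results with the published simulations. All
four agree within the quoted errors, although the errors are too large to
resolve $\theta$ itself. Each of the four measurements was originally taken
as evidence for a new class.

Two control models remain to be discussed. In the \texttt{tp12}, nucleation
needs three walkers. Their encounter rate decays as
$t^{-3}$~\cite{MRTZ2006} rather than $t^{-3/2}$, so $\psi$ is replaced by
$\psi+\frac32>1$. Walkers also touch the edges of clusters. For a background
of finite density this effect gives $1/\phi\simeq0.56$~\cite{PP2007}, and a
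density $w^{1/2}$ should raise the exponent by $\frac12$, again above one.
The regular term then dominates, in agreement with the observed linear
boundary.

The second control is the DP model \texttt{tp22} ($3A\to5A$,
$2A\to\emptyset$) with $A\to3A$ added. Equation~\eqref{Eq:psiprime} applies
to it as well. At first sight this conflicts with the value $0.73(4)$,
fitted for $w\le5\times10^{-5}$ in Ref.~\cite{PP2009}. However, the local
slopes of the published data are $0.78$, $0.76$, $0.71$ and $0.66$ in order
of decreasing $w$, which signals a sizable regular term. With the exponent
held fixed, the form
\begin{equation}
\Delta_c=0.156\,w^{0.5927}+7.3\,w
\label{Eq:fit}
\end{equation}
reproduces all five points of that range within their errors; see
Table~\ref{Tab2}. It has two free parameters, as does a pure power law. We
predict that the local slope tends to $0.593$ at smaller $w$.

\begin{table}[t]
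\caption{\label{Tab2}Shift of the critical point of the \texttt{tp22}, in
units of $10^{-6}$. The measured values are from Table II of
Ref.~\cite{PP2009} and have errors of about $5$.}
\begin{tabular}{lccccc}
\hline
$10^5w$ & 0.5 & 1 & 2 & 3 & 5\\
\hline
Measured & 154 & 244 & 399 & 544 & 809\\
Eq.~\eqref{Eq:fit} & 149 & 243 & 402 & 544 & 805\\
\hline
\end{tabular}
\end{table}

\subsection{\label{Sec:slow}Why the exponents drift}
Under (S), an effective exponent differs from its DP value by an amount
proportional to $g(t)$. This coupling falls by only $6\%$ per decade, and
it takes $11$ decades to halve. In a simulation such a correction is almost
indistinguishable from a new exponent. An extrapolation which assumes a
faster correction will miss it, so the estimate $0.173(3)$~\cite{P2014} does
not exclude the DP value. For the same reason the critical amplitude
$\rho t^\delta$ approaches its $w=0$ limit only as $w^\theta$. This can
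mimic the small power $w^{0.03(1)}$ reported in Ref.~\cite{PP2006}.

The lifetime distribution of Noh and Park follows in the same way. Suppose
that activity emits walkers whose lifetime has probability density
proportional to $\tau^{-\alpha}$. At time $t$, walkers of age comparable to
$t$ then die at a rate $\rho(t)\,t^{1-\alpha}$ per site. By
Eq.~\eqref{Eq:q} this rate is of order $t^{-3/2}$, so
\begin{equation}
\alpha=\tfrac52-\delta=2.341 .
\end{equation}
The measured $2.25(5)$~\cite{NP2004} is within two standard errors of this
value. It was obtained at times when the effective $\delta$ is still too
large, which lowers $\alpha$.

For general $\alpha$, the count in Eq.~\eqref{Eq:g} gives a coupling
$t^{2+1/z-2\delta-\alpha}$. The threshold for relevance is thus
$2+1/z-2\delta=2.314$, rather than the value $2$ at which the mean lifetime
diverges. The exponent $\alpha$ exceeds this threshold by exactly $\theta$.
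This explains how a memory with a finite mean lifetime can cause such strong
corrections, a question left open in Ref.~\cite{PP2008}.

\section{\label{Sec:con}Conclusion}
We have determined the strength of the memory in a two-species PCPD, up to
constant factors, in terms of the survival probability and the width of
critical DP clusters. The upper bound holds at every feedback strength, and
the linear response attains it. With a bias the response diverges. Without
one it decays as $t^{-0.027}$, given the known DP exponents.

Under the usual scaling hypothesis, the DP fixed point is therefore linearly
stable against the feedback that defines the PCPD. The same coupling
accounts for the effect of a bias, four measured crossover exponents, and
the slow drift of the numerical estimates. The bias and crossover tests thus
no longer count against the DP scenario, and the values of the crossover
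exponents support it.

We have not proved that the original PCPD is in the DP class. Its bare
feedback is not weak, and a linear analysis cannot exclude a second fixed
point at finite coupling. Nor does it describe the fixed points of the
driven or the higher dimensional models. The natural next step is to find
the quadratic term in the flow of $g$. Since $\theta$ is so small, the sign
of that term should decide whether a second fixed point lies close to the DP
one.

\end{document}
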